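\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{setup}[thm]{Set up}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PS}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\dashto}{\dashrightarrow}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title{Lengths of relations in the Sarkisov Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birational maps between Mori fibre spaces factor into Sarkisov links, and the relations among links are generated by elementary relations. I show that the relations in dimension $n$ are generated by relations of length bounded in terms of $n$ if and only if $n\leq 3$. The failure in higher dimension is due entirely to the links that change the base by a small modification: the number of other links in an elementary relation is bounded. Merging consecutive small links thus gives a presentation with relations of bounded length in every dimension.
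\end{abstract}
\maketitle

\section{Introduction}

The Minimal Model Program (MMP) turns a nonsingular uniruled complex projective variety into a \emph{Mori fibre space} $X/S$. This is a terminal $\Q$-factorial projective variety $X$ with a fibration $X\to S$ such that $\rho(X/S)=1$ and $-K_X$ is ample over $S$. A birational class usually contains many Mori fibre spaces. The next two theorems give generators and relations for the birational maps between them.

\begin{thm}[\cite{Co95,HM13}]
Every birational map between Mori fibre spaces factors into Sarkisov links.
\end{thm}

\begin{thm}[{\cite{Kal13}, \cite[Theorem 4.28]{BLZ21}}]\label{thm:old}
Up to trivial relations, the relations among Sarkisov links are generated by elementary relations.
\end{thm}

Theorem~\ref{thm:old} is due to Kaloghiros. I use the formulation of Blanc, Lamy and Zimmermann, in which links come from \emph{rank $2$ fibrations} and elementary relations from \emph{rank $3$ fibrations} (see Section~\ref{prelim}). These correspond to Shokurov's central models \cite{SC11,He23}. Yang He \cite{He23} has shown that the central models of all ranks form a contractible complex.

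None of these results bounds the \emph{length} of the relations, that is, the number of links in them. For surfaces, elementary relations can be listed \cite{BFSZ24}. For instance, the blowup of $\PS^2$ in two points gives a relation of length $5$, and a conic bundle with two singular fibres gives one of length $4$. In higher dimension, \cite{Kal13} works out the relations given by smooth Fano $3$-folds of Picard rank $3$, and \cite{BLZ21,BY20,BSY22} describe those that contain certain special links. This paper asks whether relations of bounded length suffice in each dimension.

Call a link between $X/S$ and $X'/S'$ \emph{small} if it has type $\mathrm{IV}_s$ in the sense of \cite{HM13}. This means that $X\dashto X'$ is an isomorphism in codimension $1$, and that the bases are related by small contractions $S\to R\leftarrow S'$. There are no small links in dimension at most $3$.

\begin{thm}\label{thm:A}
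For each $d$ there is an integer $c(d)\geq 6$ with the following property. Let $T/B$ be a rank $3$ fibration with $\dim T-\dim B\leq d$, whose generic fibre has Picard rank $\rho_0$. In the elementary relation of $T/B$, the number of links that are not small is at most
\[
4\ \text{ if }\rho_0=1,\qquad 6\ \text{ if }\rho_0=2,\qquad c(d)\ \text{ if }\rho_0=3.
\]
\end{thm}

The bounds $4$ and $6$ are attained. The number of small links is unbounded, even for Mori fibre spaces birational to $\PS^4$ (Examples~\ref{exa:six} and~\ref{exa:long}). Theorem~\ref{thm:A} refines Theorem~\ref{thm:old} as follows.

\begin{cor}\label{cor:A}
Consider Mori fibre spaces of dimension $n$.
\begin{enumerate}
\item[1.] If $n\leq 3$, the relations in the Sarkisov Program are generated by trivial relations and elementary relations of length at most $c(n)$.
\item[2.] For any $n$, add all compositions of small links to the generators. Then the relations are generated by relations of length at most $2c(n)$.
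\end{enumerate}
\end{cor}

A long elementary relation might still be a consequence of short relations, elementary or not. One could therefore hope for a bound in all dimensions without new generators. The second main result shows that there is none.

\begin{thm}\label{thm:B}
For all $n\geq 4$ and $\ell\geq 1$, there is a relation among Sarkisov links of $n$-dimensional Mori fibre spaces that is not a consequence of the relations of length at most $\ell$.
\end{thm}

Thus \emph{the relations in dimension $n$ are generated in bounded length if and only if $n\leq 3$.} The constant $c(d)$ comes from Birkar's boundedness theorem and is not explicit. The birational class in Theorem~\ref{thm:B} depends on $\ell$. I do not know whether the conclusion holds inside a single birational class, such as that of $\PS^n$.

\subsection*{Outline}
Section~\ref{prelim} fixes terminology and lists the results I rely on. Each Mori fibre space in the relation of $T/B$ defines a class in $N_1(T/B)$, that of a curve in a general fibre. Plane convex geometry shows that each class accounts for at most four links that are not small, and boundedness of Fano varieties bounds the number of classes. This gives Theorem~\ref{thm:A}.

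For Theorem~\ref{thm:B}, Section~\ref{chains} constructs a small link between conic bundles which flops a long chain of curves in the base. The base has $A_2$ singularities along the chain. In Section~\ref{relations}, I show that a link either flops the whole chain or affects only a few of its components. Hence the signed number of times a relation flops the whole chain is zero if the relation is short. On the other hand, there is a relation for which this number is $\pm1$.

Counting special links to obtain a homomorphism is the method of \cite{LZ20,BLZ21}, and the idea of applying Birkar's theorem to elementary relations comes from \cite{BLZ21}.

\section{Preliminary Results}\label{prelim}

Varieties are normal and defined over $\C$, and I follow the terminology of \cite{KM98}. A \emph{birational contraction} is a birational map whose inverse contracts no divisor. An isomorphism in codimension $1$ between $\Q$-factorial varieties over $B$ identifies their spaces $N^1(\cdot/B)$, and hence their spaces $N_1(\cdot/B)$.

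The Negativity Lemma \cite[Lemma 3.39]{KM98} is the following statement. Let $h$ be a proper birational morphism and $G$ a $\Q$-Cartier divisor such that $-G$ is $h$-nef and $h_*G\geq0$. Then $G\geq 0$, and each fibre of $h$ is either contained in $\Supp G$ or disjoint from it.

\subsection{Links and relations}
The material on rank $r$ fibrations is taken from \cite[Sections 3 and 4]{BLZ21}.

\begin{dfn}\label{dfn:rank}
A surjective morphism $T\to B$ of projective varieties with $\dim B<\dim T$ and $\rho(T/B)=r$ is a \emph{rank $r$ fibration} if:
\begin{enumerate}
\item[(i)] $T/B$ is a relative Mori dream space with rationally connected general fibre,
\item[(ii)] $T$ is $\Q$-factorial and terminal, and so is the output of any $D$-MMP on $T$ over $B$, for any divisor $D$,
\item[(iii)] $-K_T$ is big over $B$, and $(B,\Delta)$ is klt for some $\Delta\geq0$.
\end{enumerate}
It \emph{dominates} another such fibration $Y/R$ if it factors as $T\dashto Y\to R\to B$, where $T\dashto Y$ is a birational contraction. Two dominated fibrations are identified if they have the same base and their total spaces are isomorphic in codimension $1$, compatibly with the maps from $T$.
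\end{dfn}

Rank $1$ fibrations are Mori fibre spaces. Their bases are $\Q$-factorial and klt. A rank $2$ fibration $Y/R$ dominates exactly two Mori fibre spaces, its \emph{ends}, and the map between these is a \emph{Sarkisov link}. For each end $X/S$ one of the following holds.
\begin{enumerate}
\item[(a)] $S=R$, and $Y\dashto X$ is an isomorphism in codimension $1$ followed by an extremal divisorial contraction.
\item[(b)] $\rho(S/R)=1$, and $Y\dashto X$ is an isomorphism in codimension $1$.
\end{enumerate}
The link has \emph{type IV} if both ends are as in (b). It is \emph{small} if, moreover, both morphisms $S\to R$ are small birational morphisms. A rank $3$ fibration dominates finitely many links. They form a cycle, which is its \emph{elementary relation}.

A \emph{relation} is a word in links and isomorphisms of Mori fibre spaces whose product is the identity of a Mori fibre space. Its \emph{length} is the number of links in the word. The \emph{trivial} relations compose isomorphisms or cancel a link against its inverse.

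\begin{dfn}
Let $X_0$ be a uniruled variety. The vertices of the graph $\mathcal G(X_0)$ are the Mori fibre spaces $X/S$ together with a birational map $X\dashto X_0$, up to isomorphism. Its edges are the links compatible with these markings.
\end{dfn}

\begin{lem}\label{lem:criterion}
Let $\chi$ be an integer valued function on the oriented edges of $\mathcal G(X_0)$ that changes sign with the orientation. Assume that $\chi$ sums to zero on every edge loop of length at most $\ell$, but not on every edge loop. Then some relation is not a consequence of the relations of length at most $\ell$.
\end{lem}
\begin{proof}
A relation together with a marking of its first term gives an edge loop of the same length, and every edge loop arises in this way. If the relation is a consequence of relations of length at most $\ell$, then, up to backtracking, the loop is a product of conjugates of loops of length at most $\ell$. So $\chi$ sums to zero on it.
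\end{proof}

I also need the relative Sarkisov Program. It is the connectedness of the complex in \cite[Theorem 1.1]{He23}; see also \cite{Liu18}.

\begin{thm}\label{thm:relative}
Let $X/S$ and $X'/S'$ be Mori fibre spaces whose bases map to a projective variety $B$. A birational map $X\dashto X'$ over $B$ factors, over $B$, into links $Y/R$ such that $R$ maps to $B$.
\end{thm}

\subsection{The class of a Mori fibre space}\label{classes}
Let $T/B$ be a rank $r$ fibration that dominates a Mori fibre space $X/S$. There is a smooth open subset $X^\circ\subset X$, with complement of codimension at least $2$, which embeds in $T$. A general fibre $G$ of $X\to S$ is a terminal Fano variety. If $-mK_G$ is very ample, then $\dim G-1$ general members of $|{-mK_G}|$ cut out a smooth connected curve in $X^\circ$. Let
\[\gamma=\gamma(X/S)\in N_1(T/B)\]
be the class of its image in $T$. This class is nonzero and well defined up to a positive multiple. It is nonnegative on effective divisors, since the curves cover a dense subset of $T$.

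The hyperplane $\gamma^\perp\subset N^1(T/B)$ is spanned by effective classes. Indeed, as $\rho(X/S)=1$, it is spanned by the divisors contracted by $T\dashto X$ and the transforms of ample divisors on $S$.

\begin{lem}\label{lem:IV}
Let $Y/R$ be a link of type IV, with ends $X/S$ and $X'/S'$ of classes $\gamma,\gamma'\in N_1(Y/R)$. The following are equivalent:
\begin{enumerate}
\item[1.] the link is small,
\item[2.] $S\to R$ and $S'\to R$ are birational,
\item[3.] $\gamma$ and $\gamma'$ are proportional.
\end{enumerate}
In this case $S\dashto S'$ takes divisors ample over $R$ to divisors antiample over $R$.
\end{lem}
\begin{proof}
Let $H,H'\in N^1(Y/R)$ be the transforms of very ample divisors on $S$ and $S'$. They are nonzero. Clearly (1) implies (2). If (2) holds, $H$ is trivial on the general fibre of $Y\to R$, so $\gamma$ and $\gamma'$ both lie on the line $H^\perp$.

Assume (3). Then $H$ and $H'$ lie on the line $\gamma^\perp$, so $H'=\lambda H$. Suppose that $\lambda>0$. By the Negativity Lemma, the pullbacks of $H$ from $X$ and of $H'$ from $X'$ to a common resolution are proportional over $R$. Hence $S=S'$. Then $X=X'$, as both are anticanonical models over $S$. But the two ends are distinct, so $\lambda<0$.

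If $S\to R$ is not a small birational morphism, the curves $C\subset X$ contracted over $R$ with $H\cdot C>0$ sweep out a set of codimension at most $1$. Since $H'$ has no fixed component, one of them has $H'\cdot C\geq0$. This contradicts $\lambda<0$. The same applies to $S'$, and (1) follows.

Finally, $S\dashto S'$ is an isomorphism in codimension $1$ but not an isomorphism. As $\rho(S/R)=\rho(S'/R)=1$, it reverses the ample cone.
\end{proof}

\subsection{Boundedness, singularities and class groups}

\begin{thm}[\cite{Bir21}]\label{thm:BAB}
For each $d$ there are integers $m$ and $v$ such that, on every terminal Fano variety of dimension at most $d$, the divisor $-mK$ is very ample of degree at most $v$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{HJL22}}]\label{thm:half}
If $X/S$ is a Mori fibre space of relative dimension $1$, then $S$ is $\frac12$-lc: all its log discrepancies are at least $\frac12$.
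\end{thm}

The next statement is a case of subadjunction \cite{Kaw97}, in the general form of \cite[Theorem 1.2]{FH23}.

\begin{thm}\label{thm:subadj}
Let $Y$ be projective and $\Delta\geq0$, with $K_Y+\Delta$ $\Q$-Cartier. Let $C$ be a curve such that $(Y,\Delta)$ is lc at the generic point of $C$ and has $C$ as an lc centre. Then $(K_Y+\Delta)\cdot C\geq-2$.
\end{thm}

\begin{lem}\label{lem:different}
Let $E$ be a prime divisor on a normal variety or analytic space $Y$. Let $\Delta\geq0$ be a $\Q$-divisor not containing $E$, with $K_Y+E+\Delta$ $\Q$-Cartier. If the nonzero coefficients of $\Delta$ are at least $\frac12$, then so are those of the different of $\Delta$ on the normalisation of $E$.
\end{lem}
\begin{proof}
The different is effective. Where its coefficient is less than $1$, a transversal slice of $(Y,E)$ is a plt cyclic quotient singularity, say of order $m$. The coefficient is then $(m-1+\sum k_j\delta_j)/m$, where the $\delta_j$ are the coefficients of $\Delta$ and $k_j\in\Z_{\geq0}$ \cite[Chapter 16]{Kol92}.
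\end{proof}

\begin{thm}[\cite{RS06}]\label{thm:RS}
Let $W$ be a normal projective variety of dimension at least $4$, and $Z$ a general member of an ample basepoint free linear system. Then restriction $\Cl(W)\to\Cl(Z)$ is an isomorphism.
\end{thm}

\section{Chains of curves and the Sarkisov Program}\label{chains}

Throughout this section $N$ is a positive integer, and $d_i=13^i$ for $1\leq i\leq N$. I construct a flop of $N$ curves, first locally and then on the base of a Sarkisov link. I then estimate the canonical degree of these curves on other models.

\subsection{The local model}
The construction is modelled on the classical small resolutions of $cA$ singularities.

\begin{setup}\label{setup}
Let $\mu_3$ act on $\C^2_{z,w}$ with weights $(1,-1)$, and on $\PS^1$ with weight $1$ on an affine coordinate. Put
\[Q_0=\C^2/\mu_3=\{uv=t^3\},\qquad V_0=(\PS^1\times\C^2)/\mu_3,\]
where $u=z^3$, $v=w^3$ and $t=zw$. The map $V_0\to Q_0$ is one of the toric $\Q$-conic bundles of \cite{MP08}. For $0\leq i\leq N$, the functions $z_i=z-iw^2$ and $w_i=w-iz^2$ are local coordinates of weights $(1,-1)$. Hence $l_i=z_iw_i$ is a function on $Q_0$. The product $l_0\cdots l_N$ is reduced. Let
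\[g=xy-l_0\cdots l_N,\]
and let $\Sigma$ be the germ at the origin of $\{g=0\}\subset Q_0\times\C^2_{x,y}$.

Put $x_i=x/(l_0\cdots l_{i-1})$ and $y_i=y/(l_{i+1}\cdots l_N)$. Let $M^+\subset\Sigma\times(\PS^1)^N$ be the closure of the graph of $(x_1,\dots,x_N)$. It is covered by the charts
\begin{equation}\label{eq:chart}
\{x_iy_i=l_i\}\subset Q_0\times\C^2,\qquad 0\leq i\leq N,
\end{equation}
glued by $y_{i-1}=1/x_i$. Its fibre over $0\in Q_0$ is a chain $C_0,C_1,\dots,C_{N+1}$, where $C_i$ is the union of the $y_{i-1}$-axis and the $x_i$-axis. The curves $C_1,\dots,C_N$ are projective lines, and form the fibre over $0\in\Sigma$.

Let $L_j$ be the pullback of $\OO(1)$ from the $j$th factor $\PS^1$, and let $D$ be a Weil divisor on $\Sigma$ whose strict transform has class $\sum d_jL_j$. Define $M^-$ like $M^+$, with the $l_i$ taken in the opposite order.
\end{setup}

\begin{lem}\label{lem:local}
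\begin{enumerate}
\item[1.] The maps $M^\pm\to\Sigma$ are crepant, and are isomorphisms away from the origin. The divisor $\pm D$ is Cartier and relatively ample on $M^\pm$, and $D\cdot C_i=d_i$ for $1\leq i\leq N$.
\item[2.] Let $1\leq i\leq N$. Analytically near any point of $C_i$, the variety $M^+$ is $\{uv=h^3\}$ or $\{uv=s^3h^3\}$ in $\C^4_{u,v,s,h}$, and $C_i$ is the $s$-axis. Thus $M^+$ is canonical. A crepant exceptional divisor whose centre meets $C_i$ has centre $C_{i-1}$, $C_i$ or $C_{i+1}$.
\item[3.] The $4$-folds $V_0\times_{Q_0}M^\pm$ are terminal.
\end{enumerate}
\end{lem}
\begin{proof}
The germ $\Sigma$ is normal and Gorenstein, and the charts show that $M^\pm\to\Sigma$ is an isomorphism away from the origin. Being small, it is crepant. Let $D_j=\{x=l_j=0\}$. Then $L_j\cdot C_i=\delta_{ij}$ and $L_j\sim D_j+\dots+D_N$. Since $\sum D_j$ is the divisor of $x$, we get $-L_j\sim D_0+\dots+D_{j-1}$. These are the classes that play the part of the $L_j$ on $M^-$. This proves (1).

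In the coordinates $z_i^3,w_i^3,x_i,y_i$, the chart \eqref{eq:chart} is $\{uv=x_i^3y_i^3\}$. This is the Gorenstein toric variety of the cone over a $3\times1$ rectangle. The rectangle has no interior lattice point, which gives (2).

Over this chart, $V_0\times_{Q_0}M^+$ is covered by the toric varieties
\[\big(\{x_iy_i=z_iw_i\}\times\C_\xi\big)/\mu_3,\]
where $(z_i,w_i,\xi)$ have weights $(1,-1,\pm1)$. Let a toric divisorial valuation take the values $(\alpha_1,\alpha_2,\alpha_3)\in\Z^3+\Z\cdot\frac13(1,-1,\pm1)$ on $(z_i,w_i,\xi)$. Its log discrepancy is $\alpha_1+\alpha_2+\alpha_3$. If the $\alpha_j$ are not integers, then $\alpha_1+\alpha_2\geq1$ and $\alpha_3\geq\frac13$. If they are integers with sum $1$, the valuation is not exceptional. This proves (3) for $M^+$, and $M^-$ is symmetric.
\end{proof}

\subsection{A link that flops the chain}
To flop the whole chain in one link, I need an algebraic model of $\Sigma$ whose local class group has rank $1$. As in \cite{BN16}, it is a general hypersurface with a prescribed base locus.

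\begin{pro}\label{pro:Z}
There are a projective $3$-fold $Z$ with a finite morphism to an abelian variety, an affine open subset $U\subset Z$, a point $P\in U$, a divisor $D$ on $U$ and a morphism $U\to Q_0$, such that:
\begin{enumerate}
\item[1.] the analytic germ of $(U,D)$ at $P$ is isomorphic to $(\Sigma,D)$, and the isomorphism lifts to the pullbacks of $V_0$,
\item[2.] every Weil divisor on $U$ is the sum of a multiple of $D$ and a $\Q$-Cartier divisor.
\end{enumerate}
\end{pro}
\begin{proof}
\emph{Step 1.} Let $A_1,A_2$ be abelian surfaces, with regular parameters $u,v$ and $x,y$ at their origins. Let $Q$ be the normalisation of $A_1$ in the field obtained by adjoining $t=(uv)^{1/3}$. Put $W=Q\times A_2$, and let $P\in W$ be the point over the origin. Near $P$, the variety $W$ is \'etale over $Q_0\times\C^2$.

The construction of Set up~\ref{setup} applies to an affine neighbourhood of $P$ in $\{g=0\}\subset W$. A general member of the very ample system $|\sum d_jL_j|$ is a prime divisor. Let $D\subset W$ be the closure of its image. This is an irreducible surface through $P$, and $g\in I_D$ near $P$.

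\emph{Step 2.} Let $\mathfrak m$ be the maximal ideal of the analytic local ring of $W$ at $P$. Let $\mathfrak j$ be the ideal generated by $g$ and its images under all derivations of this ring. Since $l_0\cdots l_N$ is reduced, $\mathfrak j$ vanishes only at $P$. So $\mathfrak m^e\subset\mathfrak j$ for some $e\geq1$. I claim that for every $f\in\mathfrak m^{e+1}I_D$, there is an automorphism of the germ $(W,P)$ that fixes $D$ and takes $\{g=0\}$ to $\{g+f=0\}$.

This is the usual path argument for finite determinacy. Put $g_\tau=g+\tau f$. The function $f$ and its derivatives lie in $\mathfrak m\mathfrak j$. By Nakayama's lemma, $g_\tau$ and its derivatives along $W$ generate $\mathfrak j$, locally in $\tau$. As $f\in\mathfrak jI_D$, there are vector fields $\zeta_\tau$ vanishing on $D$ such that $f+\zeta_\tau(g_\tau)\in(g_\tau)$. The flow of $\partial_\tau+\zeta_\tau$ preserves $\{g_\tau=0\}$ and fixes $D$. Covering $[0,1]$ by finitely many intervals proves the claim.

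This automorphism of $\C^4/\mu_3$ is isotopic to the identity, so it lifts to an equivariant automorphism of the germ $\C^4$. Hence it lifts to $(\PS^1\times\C^4)/\mu_3$, which is the pullback of $V_0$.

\emph{Step 3.} Let $I\subset\OO_W$ be the ideal that equals $I_D$ away from $P$ and $(g)+\mathfrak m^{e+1}I_D$ at $P$. Let $L$ be a sufficiently ample line bundle, and let $Z$ be the normalisation of the zero set of a general section of $L\otimes I$. Up to a unit, this section is $g+f$ at $P$, with $f$ as in Step~2. This gives (1).

The sections of $L\otimes I$ define an ample basepoint free system on the normalised blowup of $I$. By Theorem~\ref{thm:RS}, the class group of $Z\smallsetminus D$ is generated by restrictions of Weil divisors on $W$. These are $\Q$-Cartier on a fixed neighbourhood of $P$, where $W$ has quotient singularities. So (2) holds for $U$ small enough.
\end{proof}

\begin{nt}
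From now on, $M^\pm=\Proj_U\bigoplus_{m\geq0}\OO_U(\pm mD)$ and $X_U^\pm=V_0\times_{Q_0}M^\pm$. Analytically over $P$, these are the varieties of Lemma~\ref{lem:local}. After shrinking $U$, the divisor $D$ is Cartier on $U\smallsetminus P$, and $X_U^\pm$ is terminal. Moreover, $X_U^\pm\to M^\pm$ has irreducible $1$-dimensional fibres, and is a Zariski locally trivial $\PS^1$-bundle in codimension $1$. Hence $\Cl(X_U^\pm)_\Q$ is generated by the canonical class and $\Cl(M^\pm)$. By Proposition~\ref{pro:Z}(2), both $M^\pm$ and $X_U^\pm$ are $\Q$-factorial.
\end{nt}

\begin{pro}\label{pro:link}
There is a small link between Mori fibre spaces $X^+/S^+$ and $X^-/S^-$, over a variety $R$ with a birational morphism to $Z$, such that $X^\pm\to S^\pm\to R$ restricts over $U$ to $X_U^\pm\to M^\pm\to U$. Its product with an abelian variety is again a small link.
\end{pro}
\begin{proof}
Flatten $\OO(D)$ away from $P$ by a normalised blowup $R_0\to Z$ with centre in $Z\smallsetminus U$. Then $D$ extends to a divisor $D_0$ on $R_0$ that is Cartier away from $P$. The varieties $\overline M^\pm=\Proj_{R_0}\bigoplus\OO(\pm mD_0)$ are projective. They agree with $M^\pm$ over $U$, and with $R_0$ away from $P$.

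Compactify $X_U^+$ to a projective variety over $\overline M^+$. By \cite{BCHM}, we may take it to be terminal and $\Q$-factorial, and run an MMP over $\overline M^+$ which ends with a Mori fibre space $X^+/S^+$. All fibres of $X_U^+\to M^+$ are numerically proportional, so a step that contracts one of them is the final fibration. Thus $X^+\to S^+$ restricts to $X_U^+\to M^+$.

Let $R$ be obtained by gluing $S^+\smallsetminus\bigcup_{i=1}^NC_i$ and $U$ along $U\smallsetminus P$. If $H$ is ample on $S^+$, then $H-\lambda D_0$ is $\Q$-Cartier on $R$ for some $\lambda$, by Proposition~\ref{pro:Z}(2). It is ample over $R_0$, so $R$ is projective. Also $R$ is klt, because $S^+$ is klt and $P$ is a canonical point. Let $S^-=R\times_{R_0}\overline M^-$. Let $X^-$ be obtained from $X^+$ by replacing $X_U^+$ with $X_U^-$. Then $X^-$ is terminal and $\Q$-factorial, and $-K_{X^-}$ is ample over $S^-$.

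The group $\Cl(X^\pm)_\Q$ is generated by $K$, the transform of $D$, and $\Q$-Cartier divisors pulled back from $R$. So $X^-/S^-$ is a Mori fibre space, and $\rho(X^\pm/R)=2$. Over $U$, the divisor $-K_{X^\pm}$ is relatively the pullback of $-K_{V_0}$. Hence it is semiample and big over $R$, and it is trivial on the curves $\{\mathrm{pt}\}\times C_i$ and on their analogues in $X^-$. The nef cone of $X^\pm/R$ is therefore spanned by the semiample classes $-K$ and $\pm D$.

These two cones fill the half plane of classes that are nonnegative on the general fibre. So $X^+/R$ is a Mori dream space, and $X^+$ and $X^-$ are the only outputs of its MMPs. Thus it is a rank $2$ fibration, and its link is small.

Let $A$ be an abelian variety, and $X$ a $\Q$-factorial projective variety with rational singularities. Modulo $\Cl(X)$, every divisor class on $X\times A$ is pulled back from $\mathrm{Alb}(X)\times A$, so $X\times A$ is $\Q$-factorial. The relative cones do not change on taking the product with $A$, and the last assertion follows.
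\end{proof}

\subsection{The canonical degree of a curve in the chain}
The first lemma says that a modification which reaches $C_i$ raises its canonical degree by a definite amount. The second says that the curve can then be flipped only if this degree is small.

\begin{lem}\label{lem:lower}
Let $1<i<N$, and let $\pi\colon Y\to M^\circ$ be a proper birational morphism onto an open neighbourhood of $C_i$ in $M^+$. Assume that $K_Y$ is $\Q$-Cartier, and that $\pi$ is an isomorphism over the generic points of $C_{i-1}$, $C_i$ and $C_{i+1}$. If the strict transform $C$ of $C_i$ meets a $\pi$-exceptional divisor, then $K_Y\cdot C\geq\frac12$.
\end{lem}
\begin{proof}
Write $K_Y=\pi^*K_{M^+}+F$. By Lemma~\ref{lem:local}, $F$ is effective, its support contains every exceptional divisor that meets $C$, and $K_Y\cdot C=F\cdot C$. Note that $C\simeq C_i$ and $C\not\subset\Supp F$. Choose $q\in C\cap\Supp F$. It is enough to show that $F|_C$ has coefficient at least $\frac12$ at $q$.

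Use the coordinates of Lemma~\ref{lem:local}(2) at $\pi(q)$. The Cartier divisor $H=\{h=0\}$ is the union of the smooth surfaces $\{h=u=0\}$ and $\{h=v=0\}$, which meet transversally along $C_i$. Let $E$ be the strict transform of the first one. Apply adjunction to $K_Y+\pi^*H$, first on the normalisation of $E$ and then on $C$. This gives a different $\Psi$ on $C$ near $q$. The divisor $\pi^*H$ is effective and integral. By Lemma~\ref{lem:different}, used twice, the coefficient of $\Psi$ at $q$ is $0$ or at least $\frac12$.

A local generator $\omega$ of $\OO(K_{M^+}+H)$ has iterated residue $ds$ on $C_i$, up to a unit. As a section of $K_Y+\pi^*H$, the form $\pi^*\omega$ has divisor $F$, and it has the same iterated residue. Hence $\Psi=F|_C$, and its coefficient at $q$ is not $0$.
\end{proof}

\begin{lem}\label{lem:upper}
Let $Y\to R\leftarrow Y'$ be small birational morphisms of projective $3$-folds. Assume that $K_Y$ and $-K_{Y'}$ are ample over $R$, and that $Y'$ is $\frac12$-lc. Let $C\subset Y$ be a curve contracted in $R$, such that $Y$ has a transversal $A_2$ singularity at the general point of $C$. Then $K_Y\cdot C\leq6$.
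\end{lem}
\begin{proof}
Let $H$ be the pullback of a sufficiently ample divisor on $R$, and let $m$ be large and divisible. Let $m\Theta'$ be a general member of the basepoint free system $|m(H-K_{Y'})|$, and let $\Theta$ be the strict transform of $\Theta'$ on $Y$. The pairs $(Y,\Theta)$ and $(Y',\Theta')$ have the same log discrepancies, and $\Theta\cdot C=-K_Y\cdot C<0$.

Restrict to a general surface germ transversal to $C$. On its minimal resolution, with exceptional $(-2)$-curves $F_1$ and $F_2$, the pullback of $\Theta$ is
\[\Phi=\widetilde\Theta+\theta_1F_1+\theta_2F_2.\]
Here $\theta_k>0$, because $C\subset\Supp\Theta$. The number $1-\theta_k$ is the log discrepancy of the corresponding divisor over $(Y,\Theta)$. As $\Theta'$ is general, it is also its log discrepancy over $Y'$. So $\theta_k\leq\frac12$, and $\theta_k$ does not depend on $m$. Put
\[m_1=\widetilde\Theta\cdot F_1=2\theta_1-\theta_2,\qquad m_2=\widetilde\Theta\cdot F_2=2\theta_2-\theta_1.\]
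Both are nonnegative, so $m_k\leq\frac32\theta_k\leq\frac34$.

I claim that $\frac43\Phi$ is lc. This is clear away from $\widetilde\Theta$. If $\widetilde\Theta$ meets $F_k$, then $\Phi_k=F_k+\widetilde\Theta/m_k$ is lc near $F_k$, by inversion of adjunction. Near a point that lies only on $F_k$, we have $\Phi\leq\frac34\Phi_k$. Near $F_1\cap F_2$, we have
\[\Phi\leq\tfrac{m_1}2\Phi_1+\tfrac{m_2}2\Phi_2+\tfrac14(F_1+F_2),\]
and the weights add up to $\frac12(\theta_1+\theta_2)+\frac14\leq\frac34$. The claim follows by convexity.

The log canonical threshold $\lambda$ of $\Theta$ at the generic point of $C$ therefore satisfies $\frac43\leq\lambda\leq1/\theta_1<m$. The coefficients of $\lambda\Theta$ are less than $1$, so $C$ is an lc centre of $(Y,\lambda\Theta)$. Theorem~\ref{thm:subadj} gives $(1-\lambda)K_Y\cdot C\geq-2$, and hence $K_Y\cdot C\leq6$.
\end{proof}

\section{Lengths of relations}\label{relations}

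\subsection{Elementary relations}
Fix a rank $3$ fibration $T/B$, and let $L$ be a link of its elementary relation, given by $Y/R$. Comparing Picard ranks over $B$ leaves two cases. In each, I attach to $L$ a ray $r(L)\subset N^1(T/B)$.
\begin{enumerate}
\item[(i)] $L$ is \emph{exceptional} if $R=B$ and $T\dashto Y$ contracts a single divisor $E$. Then $r(L)$ is spanned by $E$.
\item[(ii)] $L$ is \emph{mobile} if $\rho(R/B)=1$ and $T\dashto Y$ is an isomorphism in codimension $1$. Then $r(L)$ is spanned by the transform of an ample divisor on $R$.
\end{enumerate}
If $\gamma\in N_1(T/B)$ is the class of an end of $L$, then $r(L)\subset\gamma^\perp$ by construction.

\begin{lem}\label{lem:rays}
\begin{enumerate}
\item[1.] The ray of an exceptional link does not lie in the convex cone spanned by the rays of the other links. Distinct links have distinct rays.
\item[2.] Let $L$ be mobile and not small, with an end of class $\gamma$. There is a class $\beta\in N_1(T/B)$, not proportional to $\gamma$, which vanishes on $r(L)$ and is nonnegative on the rays of all mobile links.
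\end{enumerate}
\end{lem}
\begin{proof}
An exceptional link is determined by its divisor $E$. The ray of any other link is thus spanned by an effective divisor not containing $E$. Suppose that $E\equiv_BG$, with $G\geq0$ not containing $E$. Let $p$ and $q$ be the maps from a common resolution to $T$ and $Y$. Then $p^*E$ is $q$-exceptional, so the Negativity Lemma for $q$ gives $p^*(G-E)\geq0$. This is absurd.

Now let $Y/R$ and $Y'/R'$ be mobile links with the same ray. By the Negativity Lemma, ample divisors on $R$ and $R'$ have proportional pullbacks, over $B$, on a common resolution. So $R=R'$, and the links coincide. This proves (1).

If $L$ has type IV, let $\beta$ be the class of its other end and apply Lemma~\ref{lem:IV}. Otherwise, a small modification of $Y$ has an extremal contraction of a divisor $E$ over $R$. Let $\beta$ be the class of a contracted curve. It vanishes on $r(L)$, and is nonnegative on every prime divisor other than $E$. It takes both signs on effective divisors, so it is not proportional to $\gamma$.
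\end{proof}

Let $\nu$ be the number of classes $\gamma(X/S)$, up to positive multiples, as $X/S$ runs through the Mori fibre spaces dominated by $T/B$.

\begin{pro}\label{pro:count}
At most $\max(4,3\nu)$ links in the elementary relation of $T/B$ are not small.
\end{pro}
\begin{proof}
Let $\Lambda$ be the set of links that are exceptional or not small. Let $\Lambda_\gamma\subset\Lambda$ consist of those with an end of class $\gamma$. I claim that $|\Lambda_\gamma|\leq4$.

The rays of these links are distinct and lie in the plane $\gamma^\perp$. By Lemma~\ref{lem:rays}(2), each mobile ray of $\Lambda_\gamma$ lies on a line of this plane that has all the mobile rays on one side. So $\Lambda_\gamma$ contains at most two mobile links.

Suppose that $\Lambda_\gamma$ contains five links, and order their rays cyclically. At least three are exceptional, so two exceptional rays are not neighbours. By Lemma~\ref{lem:rays}(1), the two angles adjacent to an exceptional ray add up to at least $\pi$. Thus four of the five angles already add up to at least $2\pi$, which is impossible. This proves the claim, and the case $\nu=1$.

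If $\nu\geq2$, the class changes at least $\nu$ times as we go round the relation. A link at which it changes belongs to $\Lambda$ by Lemma~\ref{lem:IV}, and lies in two of the sets $\Lambda_\gamma$. Hence $|\Lambda|\leq4\nu-\nu$.
\end{proof}

\begin{pro}\label{pro:nu}
If $\rho_0\leq2$, then $\nu\leq\rho_0$. In general, $\nu$ is bounded in terms of $\dim T-\dim B$.
\end{pro}
\begin{proof}
The classes $\gamma$ are represented by curves in a very general fibre, so they are linear forms on $N^1$ of the generic fibre. This settles the case $\rho_0=1$. If $\rho_0=2$, the effective classes span a $2$-dimensional convex cone in this plane. By Section~\ref{classes}, each $\gamma$ is nonnegative on the cone and vanishes at a nonzero point of it. There are at most two such forms up to scaling.

For the general case, let $T\dashto\overline T$ be the ample model of $-K_T$ over $B$. It is a birational contraction. I first check that it contracts no divisor (compare \cite[Section 3]{BLZ21}). If it contracts $E$, then $\overline T$ is also the ample model of $E-K_T$, and $E$ lies in the relative stable base locus of $E-K_T$. An $(E-K_T)$-MMP over $B$ therefore contracts $E$, and ends with a variety $T'$ that is crepant over $\overline T$. The discrepancy of $E$ over $\overline T$ is at most $0$, since $T\dashto\overline T$ is $(-K_T)$-nonpositive. So $T'$ is not terminal, contrary to Definition~\ref{dfn:rank}(ii).

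It follows that the output of a $(-K_T)$-MMP is small over $\overline T$, so $\overline T$ is terminal. A general fibre $F$ of $\overline T\to B$ is then a terminal Fano variety, say of dimension $d$. With $m$ and $v$ as in Theorem~\ref{thm:BAB}, the system $|{-mK_F}|$ embeds $F$ in $\PS^{v+d}$ with degree at most $v$. Let $\mathcal H_F$ be the Hilbert scheme of smooth connected curves of degree at most $v$ in $F$. The schemes $\mathcal H_F$ are fibres of one morphism of schemes of finite type, which depends only on $d$. So their number of irreducible components is bounded in terms of $d$.

Let $T^\circ\subset\overline T$ be the open set on which $\overline T\dashto T$ is an isomorphism. The curves contained in $T^\circ$ form an open subset of $\mathcal H_F$. Their class in $N_1(T/B)$ is constant on each irreducible component of this subset.

Let $X/S$ be dominated by $T/B$, with general fibre $G$. Since $\overline T\dashto X$ is a birational contraction, the curve that defines $\gamma(X/S)$ can be chosen in $T^\circ\cap F$. Its degree is $(-mK_G)^{\dim G}\leq v$. Thus $\nu$ is at most the number of components of $\mathcal H_F$.
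\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:A}]
The theorem follows from Propositions~\ref{pro:count} and~\ref{pro:nu}. If $n\leq3$, the bases have dimension at most $2$, so there are no small links. Theorem~\ref{thm:old} then gives the first part of the corollary.

For the second part, impose the relations of length $3$ that express the product of two compositions of small links as a third. Using these, replace each maximal run of small links in an elementary relation by one generator. The resulting word has length at most $2c(n)$.
\end{proof}

\subsection{Arbitrary relations in dimension at least $4$}
Fix $n\geq4$ and $\ell\geq1$. Carry out the constructions of Section~\ref{chains} with $N=(\ell+1)^2$. Let $A$ be an abelian variety of dimension $n-4$. A subscript $A$ denotes the product with $A$, and a subscript $a$ denotes the fibre over a general point $a\in A$. Let $\eta\in Z_A$ be the generic point of $P\times A$. All vertices and edges below belong to the graph $\mathcal G(\PS^1\times Z_A)$.

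\begin{lem}\label{lem:bases}
The base of every vertex and of every edge has a birational morphism to $Z_A$, compatible with the marking. The base of a vertex is $\frac12$-lc. If an edge is not small, then the bases of its ends are equal or are related by an extremal divisorial contraction.
\end{lem}
\begin{proof}
Let $Y/R$ be a vertex or an edge. Its general fibre is rationally connected, and $Z_A$ contains no rational curve. So $Y\dashto Z_A$ factors through $R$. The map $R\dashto Z_A$ is birational, because $\dim R\leq\dim Z_A$ and $\C(Z_A)$ is algebraically closed in $\C(Y)$. As $R$ has rational singularities, every rational map from $R$ to an abelian variety is regular. Since $Z_A$ is finite over an abelian variety and $R$ is normal, $R\to Z_A$ is a morphism. The remaining assertions follow from Theorem~\ref{thm:half} and Lemma~\ref{lem:IV}.
\end{proof}

\begin{dfn}
A vertex $X/S$ has \emph{sign} $\pm1$ if $S$ is isomorphic to $M^\pm_A$ over a neighbourhood of $\eta$. A link $Y/R$ is \emph{critical} if it is small and $R\to Z_A$ is an isomorphism over a neighbourhood of $\eta$.
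\end{dfn}

Both ends of a critical link have a sign. Indeed, if $X/S$ is an end, then $\rho(S/R)=1$, so one of $\pm D_A$ has strict transform nef over $R$. Near $\eta$, the Negativity Lemma shows that its pullbacks from $S$ and from $M^\pm_A$ agree. So it is not numerically trivial over $R$. It is therefore ample, and $S=M^\pm_A$ near $\eta$.

\begin{dfn}\label{dfn:intact}
Let $J\subset\{1,\dots,N\}$, and let $S\to Z_A$ be projective and birational. For an open neighbourhood $\Omega\subset U_A$ of $\eta$, let $M_J$ be the preimage of $\Omega$ in $M^+_A\smallsetminus\bigcup_{j\in J}(C_j)_A$. The variety $S$ is \emph{intact outside $J$} if there are such an $\Omega$ and an open set $S^\circ\subset S$ for which:
\begin{enumerate}
\item[(i)] $S\dashto M^+_A$ restricts to a proper morphism $\pi\colon S^\circ\to M_J$,
\item[(ii)] $\pi$ is an isomorphism over the generic point of $(C_i)_A$, for all $i\in\{1,\dots,N\}\smallsetminus J$.
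\end{enumerate}
Let $\partial J$ be the set of endpoints of the maximal intervals in $\{1,\dots,N\}\smallsetminus J$.
\end{dfn}

\begin{pro}\label{pro:step}
Let $X/S$ and $X'/S'$ be the ends of a link that is not critical. If $S$ is intact outside $J$, then $S'$ is intact outside $J\cup\partial J\cup\{j\}$ for some $j$.
\end{pro}
\begin{proof}
Shrink $\Omega$ so that every $a$ with $(P,a)\in\Omega$ is general. For $i\notin J$, let $C_{i,a}\subset S$ be the strict transform of $C_i\times\{a\}$. Its numerical class does not depend on $a$.

\emph{Step 1.} Let $\sigma\colon S\to R$ be a birational morphism of projective varieties over $Z_A$. Let $I$ be the set of $i\notin J$ such that $\sigma$ contracts $C_{i,a}$. I claim that $R$ is intact outside $J\cup I$.

Let $S^{\circ\circ}=\pi^{-1}(M_{J\cup I})$, and let $\Gamma$ be a curve that is contracted by $\sigma$ and meets $S^{\circ\circ}$. It lies over a point of $\Omega$. So $\pi(\Gamma\cap S^{\circ\circ})$ is either a point, or dense in some $C_i\times\{a\}$ with $i\notin J\cup I$. In the second case $\Gamma=C_{i,a}$, contrary to the definition of $I$. In the first case $\Gamma\subset S^{\circ\circ}$, because $\pi$ is proper.

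The fibres of $\sigma$ are connected. Hence $S^{\circ\circ}$ is a union of fibres, and $\pi$ is constant on each of them. So $\pi$ descends to a proper morphism from the open set $\sigma(S^{\circ\circ})$ to $M_{J\cup I}$. Condition (ii) passes to this intermediate model, and the claim follows.

\emph{Step 2.} Assume that the link is not small, and apply Lemma~\ref{lem:bases}. If $S=S'$, there is nothing to prove.

If $S'\to S$ is a divisorial contraction, its centre is irreducible and has codimension at least $2$. It contains the strict transform of at most one $(C_j)_A$, and $S'$ is intact outside $J\cup\{j\}$.

If $\sigma\colon S\to S'$ is a divisorial contraction, then $I=\emptyset$. Indeed, the contracted divisor is exceptional over $Z_A$, while $M^+_A$ has no such divisor. So it misses the generic points at which $S$ and $M^+_A$ agree. By Step~1, $S'$ is intact outside $J$.

\emph{Step 3.} Assume that the link is small, with contractions $\sigma\colon S\to R$ and $S'\to R$. The second map is an isomorphism over the $\Q$-factorial points of $R$. By Step~1, $S'$ is therefore intact outside $J\cup I$. It remains to show that $I\smallsetminus\partial J$ has at most one element.

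Let $i\in I\smallsetminus\partial J$. Then $C_{i,a}\subset S^\circ$. Let $D_S$ be the closure in $S$ of $\pi^*D_A$. It is $\Q$-Cartier, and $D_S\cdot C_{i,a}=d_i$. I claim that $C_{i,a}$ meets an exceptional divisor of $S_a\to Z$.

Suppose not, and let $H$ be the pullback of an ample divisor on $R$. By Proposition~\ref{pro:Z}(2), over a neighbourhood of $P$ we can write
\[H|_{S_a}\sim_\Q\lambda D_S|_{S_a}+G,\]
with $G$ exceptional over $Z$. Intersecting with $C_{i,a}$ gives $\lambda=0$. Thus $G$ is relatively nef. The fibre over $P$ contains $C_{i,a}$, which misses $\Supp G$. By the Negativity Lemma applied to $-G$, the whole fibre misses $\Supp G$. So $H$ is trivial on this fibre, and $R\to Z_A$ has a finite fibre over $(P,a)$. By Zariski's Main Theorem, it is an isomorphism over a neighbourhood of $(P,a)$, and hence of $\eta$. The link is then critical. This contradiction proves the claim.

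Lemma~\ref{lem:lower} now gives $K_S\cdot C_{i,a}\geq\frac12$. In particular $K_S$ is ample over $R$, and so is $-K_{S'}$ by Lemma~\ref{lem:IV}. Lemma~\ref{lem:upper} applies to $S_a\to R_a\leftarrow S'_a$, so
\[\tfrac12\leq K_S\cdot C_{i,a}\leq6.\]
If $i<j$ both lie in $I\smallsetminus\partial J$, then $C_{i,a}$ and $C_{j,a}$ are numerically proportional, because $\rho(S/R)=1$. This gives the contradiction
\[13\leq\frac{d_j}{d_i}=\frac{K_S\cdot C_{j,a}}{K_S\cdot C_{i,a}}\leq12.\qedhere\]
\end{proof}

\begin{cor}\label{cor:far}
An edge path between vertices of opposite signs that contains no critical link has length greater than $\ell$.
\end{cor}
\begin{proof}
Start from the vertex of sign $+1$, whose base is intact outside $J=\emptyset$, and apply Proposition~\ref{pro:step} to each link. After $s$ links, the complement of $J$ consists of at most $s+1$ intervals. So the next link adds at most $2s+3$ elements to $J$. After at most $\ell$ links we have $|J|\leq\ell^2+2\ell<N$.

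If the last vertex has sign $-1$, it follows that $M^+\dashto M^-$ is an isomorphism at the generic point of some $C_i$. Since $D$ is ample on $M^+$, some effective divisor equivalent to a positive multiple of $D$ does not contain $C_i$. On $M^-$, this divisor is negative on the image of $C_i$, and so contains it. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
On a critical link from a vertex of sign $\varepsilon$ to a vertex of sign $\varepsilon'$, put $\chi=(\varepsilon'-\varepsilon)/2$. On all other links, put $\chi=0$. Cut an edge loop of length at most $\ell$ at its critical links. By Corollary~\ref{cor:far}, each remaining path joins vertices of the same sign. So $\chi$ sums to zero on the loop.

Proposition~\ref{pro:link} gives a critical link from $X^-_A/S^-_A$ to $X^+_A/S^+_A$, on which $\chi=1$. Let $S$ be a nonsingular projective variety with birational morphisms to $S_A^+$ and $S_A^-$ over $Z_A$. By Theorem~\ref{thm:relative}, the vertex $(\PS^1\times S)/S$ is joined to $X_A^\pm/S_A^\pm$ by links whose bases map to $S_A^\pm$. None of these links is critical, as $S_A^\pm\to Z_A$ is not finite over $\eta$. The two paths and the critical link form an edge loop on which $\chi$ has sum $1$. Lemma~\ref{lem:criterion} concludes the proof.
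\end{proof}

I finish with the examples announced after Theorem~\ref{thm:A}.

\begin{exa}\label{exa:six}
Let $T\to\PS^1$ be a toric $3$-fold with rays $\pm e_1,\pm e_2,\pm e_3$ and $e_1+e_2+e_3$, fibred by the last coordinate. Take $T$ to be a small resolution of its relative anticanonical model, which has two nodes. Then $T/\PS^1$ is a rank $3$ fibration with generic fibre $\PS^1\times\PS^1$.

One fibre has two components. Contracting either of them gives a $\PS^1\times\PS^1$-bundle, which has two Mori fibre space structures. In addition, two of the small resolutions are $\PS^1$-bundles over the blowup of a ruled surface. So the relation has length $6$, with $\rho_0=2$.
\end{exa}

\begin{exa}\label{exa:long}
Let $\Gamma_1\subset\PS^3$ be an irreducible plane curve with an ordinary point $p_k$ of multiplicity $k$, for each $1\leq k\leq m$. Let $\Gamma_2$ be a smooth irreducible curve that meets $\Gamma_1$ exactly at these points, transversally to the plane. Near $p_k$, write $\Gamma_1=\{x=f(z,w)=0\}$ and $\Gamma_2=\{z=w=0\}$. Let $Y$ be obtained by blowing up $\Gamma_2$ and then $\Gamma_1$, with exceptional divisors $E_2$ and $E_1$.

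Near $p_k$, the Cox ring of $Y/\PS^3$ has generators $s_1,s_2,x',y,z',w'$, where $x=s_1x'$, $z=s_2z'$ and $w=s_2w'$. The only relation is
\[s_1y=s_2^{-k}f(s_2z',s_2w').\]
In the basis $E_1,E_2$, the degrees of $x'$, $y$ and $z',w'$ are $(-1,0)$, $(-1,-k)$ and $(0,-1)$. So the local movable cone has one interior wall, spanned by $-E_1-kE_2$. The model on one side is smooth. The model on the other side is smooth except for a terminal point $\frac1k(1,-1,-1)$.

Globally, there are $m$ distinct walls and $m+1$ terminal models. The blowups of $\PS^3$ along $\Gamma_1$ and along $\Gamma_2$ are also terminal. Hence, for $n\geq4$, the map $Y\times\PS^{n-3}\to\PS^3$ is a rank $3$ fibration with $\rho_0=1$. Its relation consists of $m$ small links and four others, all between Mori fibre spaces birational to $\PS^n$.
\end{exa}

\end{document}
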